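\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ah}{\hat{\bm\alpha}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\Large\bf Light cone sum rules for the semileptonic $\Xi_b$ and $\Xi_b'$ transitions to $\Xi$ and $\Sigma$ baryons at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive light cone sum rules for all form factors of the transitions $\Xi_b,\Xi_b'\to\Xi,\Sigma$ at large recoil. They contain every ${\cal O}(\alpha_s)$ term of the correlation functions at leading power in $\Lambda/m_b$. For the sextet baryon $\Xi_b'$ they are, to our knowledge, the first sum rules beyond leading order. For both baryons they include two contributions absent from earlier one-loop baryon sum rules: soft gluon emission, described by four-particle distribution amplitudes, and terms linear in the strange quark mass. We also obtain the three spectator form factors that break the large-recoil symmetry for the sextet. In an exponential model, the one-loop terms lower the two soft sextet form factors by about $15\%$ and $7\%$.
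\end{abstract}

PACS number(s): 11.55.Hx, 12.38.Bx, 13.30.Ce, 14.20.Mr

\section{Introduction}

The antitriplet baryon $\Xi_b$ and its sextet partner $\Xi_b'$ are both established, and LHCb has observed the rare decay $\Xi_b^-\to\Xi^-\mu^+\mu^-$ (see \cite{CWang} for the experimental status). Decays of this kind probe the $b\to s$ and $b\to d$ currents with spin structures that mesons do not offer. Their interpretation depends on the transition form factors.

Azizi, Sarac and Sundu \cite{ASS} computed the form factors of $\Xi_Q,\Xi_Q'\to\Xi,\Sigma$ from light cone sum rules (LCSR) with the distribution amplitudes (DAs) of the light baryons. They worked at zeroth order in $\alpha_s$ and left out gluon emission. Since then $\Xi_c\to\Xi$ and $\Xi_b\to\Xi$ have been computed in lattice QCD \cite{FMc,FMb}, most precisely at low recoil. At large recoil the most accurate sum rules use the DAs of the heavy hadron \cite{KMO,DFH,FY}. They are known at one loop for $\Lambda_b\to\Lambda$ \cite{WS}, $\Lambda_b\to p$ \cite{ZH} and, with the Ioffe current, $\Xi_b\to\Xi$ \cite{CWang}.

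These one-loop calculations share three restrictions. The light quark pair has spin zero, only three-quark DAs are kept, and the light quarks are massless. For sextet baryons the large-recoil symmetry was studied in \cite{MW}, but the sum rules known to us are of leading order. For $B$ mesons it is known that quark masses enter at leading power \cite{Cui}, and that the relevant DA mixes with quark--gluon operators \cite{DGO}.

The present work removes all three restrictions for the bottom channels of \cite{ASS}. The main result is the sum rule (\ref{SR}), with the correlation functions (\ref{PiA})--(\ref{PiB}). Three parts of it are new: the one-loop coefficient for a spin-one light pair, the gluon and mass terms for both baryons, and the spectator form factors of the sextet. Its massless three-quark part for a spinless pair reproduces \cite{WS,ZH}.

Section 2 contains the derivation, section 3 a numerical estimate and section 4 our conclusion. The DAs and the spectral densities are collected in two appendices.

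\section{LCSR for transition form factors}

We write the final baryon as $B=q_1q_1q_2$ and the initial one as $H=b\,q_1q_2$, so that the weak transition is $b\to q_1$. For $B=\Xi$ we have $q_1=s$ and $q_2=u$ or $d$. For $B=\Sigma^-$ we have $q_1=d$ and $q_2=s$; the $\Sigma^0$ amplitudes are smaller by the isospin factor $1/\sqrt2$. The light pair in $H$ has spin $j=0$ for $\Xi_b$ and $j=1$ for $\Xi_b'$, with projection $\lambda$.

The baryon $H$ is at rest and $B$ moves along the $z$ axis with momentum $p$. We use $k^\pm=k^0\pm k^z$, $P=p^+$, $r=P/m_b$ and $a=\alpha_s/4\pi$. The point $q^2=0$ corresponds to $r=1$. Bold letters are transverse vectors, $\bar x=1-x$, and $\bm\pi=-i\bm\nabla-g\bm A$.

A light quark with upper and lower Dirac components $\varphi,\chi$ is described by the two-component fields $\xi,\eta=(\varphi\pm\sigma_z\chi)/\sqrt2$. With $\hat\alpha^i=\sigma_z\sigma^i$ the Dirac equation reads
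\begin{equation}\label{dirac}
iD^-\xi=(\ah\cdot\bm\pi+m)\,\eta ,\qquad iD^+\eta=(-\ah\cdot\bm\pi+m)\,\xi .
\end{equation}
We use the gauge $A^+=0$ for energetic gluons and $A^-=0$ for soft ones.

\paragraph{Transition currents and form factors.}
The effective Hamiltonian for $b\to q_1\ell^+\ell^-$ contains vector, axial and tensor currents $\bar q_1\Gamma b$. They have ten independent helicity form factors \cite{FY}, each of which equals $\zeta$ at leading power if the matrix element is $\zeta\,\bar u_B\Gamma u_H$.

Let $h$ be the static heavy quark field and $\bm{\mathcal A}=g\bm A/P$ the energetic gluon field. Solving the Dirac equations to first order in $\bm{\mathcal A}$ gives $\eta=\ah\cdot\bm{\mathcal A}\,\xi$ for the light quark, and $\xi_b=(1-r\,\ah\cdot\bm{\mathcal A})h/\sqrt2$, $\eta_b=h/\sqrt2$ for the heavy one. If $\Gamma_{\pm\pm}$ are the blocks of $\gamma^0\Gamma$ in the basis $(\xi,\eta)$, then
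\begin{equation}\label{match}
\sqrt2\,\bar q_1\Gamma b=\xi^\dagger(\Gamma_{++}+\Gamma_{+-})h
-\xi^\dagger\ah\cdot\bm{\mathcal A}\,(\Gamma_{-+}+\Gamma_{--})h
-r\,\xi^\dagger\Gamma_{++}\,\ah\cdot\bm{\mathcal A}\,h .
\end{equation}
This is the usual matching onto soft-collinear effective theory. Hard loops multiply the first term by a known coefficient ${\cal C}_F(P,\mu)$ for each form factor $F$ \cite{BFPS,BKY}, which does not depend on the hadrons. The other terms are needed only at tree level, because their correlation functions start at order $\alpha_s$.

Take $B$ with helicity $+1/2$ and remove the heavy quark spinor and a factor $\sqrt P$. Conservation of $J_z$ leaves the matrix elements
\begin{equation}\label{ffdef}
\begin{gathered}
\zeta_{j\lambda}=\langle B|\xi_s^\dagger h|j,\lambda\rangle ,\qquad
b_{j\lambda}=-\langle B|(\xi^\dagger\ah\cdot\bm{\mathcal A})_s\,h|j,\lambda\rangle ,\\
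\tilde b=\langle B|\xi_\up^\dagger({\cal A}^x+i{\cal A}^y)h|1,-1\rangle ,
\end{gathered}
\end{equation}
where $s=\,\up$ for $\lambda=0$ and $s=\,\dn$ for $\lambda=1$. Inserting the blocks of Table~\ref{tab:c} in (\ref{match}) produces the combinations
\[
Z_{j\lambda}={\cal C}_F\,\zeta_{j\lambda}+c_F\,b_{j\lambda}.
\]
A factor $\gamma_5$ replaces $\xi^\dagger$ by $\xi^\dagger\sigma_z$. Since $\sigma_z$ anticommutes with $\hat\alpha^i$, the form factors $g_0,g_+,g_\perp,\tilde h_+,\tilde h_\perp$ have the opposite $c_F$ to $f_0,f_+,f_\perp,h_+,h_\perp$.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|}\hline
$F$ & $(\Gamma_{++},\Gamma_{+-},\Gamma_{-+},\Gamma_{--})$ & $c_F$\\ \hline
$f_0$ & $(1,\,0,\,0,\,1-r)$ & $1$\\
$f_+$ & $(1,\,0,\,0,\,r-1)$ & $2r-1$\\
$f_\perp$ & $(0,\,1,\,-1,\,0)\,\hat\alpha^i$ & $-1$\\
$h_+$ & $(0,\,1,\,-1,\,0)$ & $-1$\\
$h_\perp$ & $(1,\,0,\,0,\,r-1)\,\hat\alpha^i$ & $r-1$\\ \hline
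\end{tabular}
\caption{Helicity projections of the currents, up to normalization.}\label{tab:c}
\end{table}

For $\Xi_b$ every form factor is $F=Z_{00}$. The spin states of $\Xi_b'$ are
\[
\sqrt{\tfrac13}\,|0,\up\rangle-\sqrt{\tfrac23}\,|1,\dn\rangle ,\qquad
-\sqrt{\tfrac13}\,|0,\dn\rangle+\sqrt{\tfrac23}\,|{-1},\up\rangle ,
\]
where the labels are $\lambda$ and the heavy quark spin. They give
\begin{equation}\label{sextet}
\begin{aligned}
f_0,\ f_+,\ h_+&=(Z_{10}-\sqrt2Z_{11})/\sqrt3 , &\quad f_\perp,\ g_\perp&=-Z_{10}/\sqrt3 ,\\
g_0,\ g_+,\ \tilde h_+&=(Z_{10}+\sqrt2Z_{11})/\sqrt3 , & h_\perp,\ \tilde h_\perp&=-(Z_{10}-\sqrt2\,r\,\tilde b)/\sqrt3 .
\end{aligned}
\end{equation}
The exact relations $f_0=f_+$, $g_0=g_+$ and $h_\perp=\tilde h_\perp$ at $q^2=0$ are satisfied.

\paragraph{Correlation functions and physical side.}
For each operator $O$ in (\ref{ffdef}) we consider
\begin{equation}
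\Pi(p^-)=i\int d^4x\,e^{ipx}\langle0|T\{J(x),O(0)\}|j,\lambda\rangle ,\qquad p^-\sim-\Lambda ,
\end{equation}
with the interpolating current
\begin{equation}\label{J}
J=\epsilon^{abc}\big(\xi^a_{1\up}\xi^b_{1\dn}\xi^c_{2\up}-\xi^a_{1\up}\xi^b_{1\up}\xi^c_{2\dn}\big).
\end{equation}
It is the analogue of the isospin-$1/2$ nucleon current of \cite{CZ}. Each of its two terms alone also couples to the decuplet, which a spin-one light pair can produce. This coupling cancels in the difference in the SU(3) limit.

In terms of the leading-twist couplings of \cite{RQCD}, $\langle0|J|B\rangle=\frac34\bar f_BP^{3/2}$ with $\bar f_B=(f^B+2f_T^B)/3$. Hence
\begin{equation}\label{phys}
\Pi=\frac{3\bar f_BP}{4}\,\frac{\zeta_{j\lambda}}{m_B^2/P-p^-}+\cdots ,
\end{equation}
and likewise for $b_{j\lambda}$ and $\tilde b$. The dots denote higher states.

\paragraph{QCD side.}
Call the spectators $k=1,2$, with soft momenta $k^-=\omega_k$, and call the quark from the weak vertex $3$. Put $\omega=\omega_1+\omega_2$ and $y_k=\omega-\omega_k-p^-$. At tree level both spectators enter $J$ as soft $\xi$ fields, and quark 3 gives the factor $1/(\omega-p^-)$.

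At one loop quark 3 emits a gluon with $l^+=xP$ and transverse momentum $\bm l$. The gluon is absorbed either by quark 3 or by a spectator, which then becomes energetic. Loops with soft lines only belong to the DAs. We use light-front perturbation theory \cite{LB} in $d=4-2\ep$ dimensions. Eliminating the energetic $\eta$ fields by (\ref{dirac}), and using $A^-=2\bm l\cdot\bm A/l^+$, gives the emission and absorption vertices
\begin{equation}\label{vert}
V_e^i=\frac gP\Big[\frac{2l^i}{x}+\frac{\bm\sigma\cdot\bm l\,\sigma^i+xm_1\hat\alpha^i}{\bar x}\Big],\qquad
V_a^i=g\Big[-\hat\alpha^i\eta_k+\frac{\sigma^i\,\bm\sigma\cdot\bm l}{xP}\,\xi_k\Big].
\end{equation}
Here $\xi_k$ and $\eta_k$ are the soft spectator fields. The energy denominators before and after the absorption are
\begin{equation}
D_1=-\frac{\bm l^2}{x\bar xP}-y_k-\omega_k ,\qquad D_2=-\frac{\bm l^2}{x\bar xP}-y_k .
\end{equation}
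Define $\int=\int_0^1\frac{dx}{4\pi x}\int\frac{d^{d-2}l}{(2\pi)^{d-2}}$. After removing the tree-level propagator, the self-energy and the exchange with spectator $k$ are
\begin{equation}\label{X}
X_0=\frac{4/3}{p^--\omega}\int\frac{V_e^{i\dagger}V_e^i}{D_1},\qquad
X_k=T_k\cdot T_3\int\frac1{D_2}\Big[\frac{V_a^i\otimes V_e^i}{D_1}+\frac{4g^2}{xP}\,\xi_k\Big].
\end{equation}
The last term is the instantaneous exchange, and $T_k\cdot T_3=-2/3$.

Power counting determines which terms are needed. In the loop $\bm l^2\sim P\Lambda$, so the $\xi$ term of $V_a$ contributes at the power of the tree graph. The $\eta$ term is larger by $|\bm l|/\Lambda$, but its leading part is odd in $\bm l$ and integrates to zero. It must therefore be expanded to first order in the three quantities of size $\Lambda$: the spectator's transverse momentum, the soft field $\bm A$ and the quark masses. Anywhere else these quantities give corrections of order $\Lambda/P$. So does the tree graph with an extra soft $q\bar q$ pair, whose relative size is $g^2\eta^\dagger\eta/(P\Lambda^2)$. Making both spectators energetic requires two gluons and starts at order $\alpha_s^2$.

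The spin algebra involves one structure,
\[
K=1+\tfrac18[\sigma^i,\sigma^j]\otimes[\sigma^j,\sigma^i],\qquad
\sigma^i\sigma^j\otimes\sigma^j\sigma^i=2(K-\ep).
\]
We treat $K$ as independent of $\ep$, which is the scheme of \cite{KM}. In four dimensions $K=1+\sigma_z\otimes\sigma_z$. All $x$ integrals have the weight $(x\bar x)^{-\ep}$. In units of $\Gamma(1-\ep)^2/\Gamma(2-2\ep)$ they are
\[
x,\ \bar x\to\tfrac12,\qquad \bar x/x\to1-1/\ep ,\qquad \bar x^2/x\to\tfrac12-1/\ep .
\]
The common $\overline{\rm MS}$ factor is
\[
N_\ep=\frac1\ep\Big(\frac{\mu^2}{P}\Big)^{\ep}\Big[1+2\ep+\Big(4-\frac{\pi^2}{12}\Big)\ep^2+\dots\Big].
\]

\paragraph{The self-energy and the $\xi$ term.}
Since $V_e^{i\dagger}V_e^i=g^2\bm l^2[4\bar x+2(1-\ep)x^2]/(x\bar xP)^2$,
\begin{equation}\label{X0}
X_0=\tfrac43\,aN_\ep(1-\ep)\Big(\frac4\ep-1\Big)(\omega-p^-)^{-\ep}.
\end{equation}
In $X_k$ we combine the denominators with a Feynman parameter $t$ and write $I_k=\int_0^1dt\,(y_k+t\omega_k)^{-\ep}$. The $\bm l$ integral leaves the $x$ integrand $[2(1-\ep)\bar x^2/x+(K-\ep)\bar x]I_k-4(\bar x/x)y_k^{-\ep}$. Therefore
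\begin{equation}\label{Xxi}
X_k^\xi=-\tfrac23\,aN_\ep\Big[\Big(-\frac2\ep+3+\frac K2-\frac{3\ep}2\Big)I_k+\Big(\frac4\ep-4\Big)y_k^{-\ep}\Big]\xi_k .
\end{equation}

\paragraph{The $\eta$ term in a soft gluon field.}
We treat the soft field as a force on the relative motion of the two energetic partons, as is done for radiation in a medium \cite{Zak}. The field depends only on the light-front time $\tau$ conjugate to $p^-$, and its field strength is $\bm G=\partial_\tau\bm A$. Let $\tau_e<\tau_a<\tau$ be the times of emission, of absorption and of the current $J$.

The energy of the pair is a centre-of-mass term, which does not contain $\bm l$, plus $(\bm l-\bm\kappa)^2/(x\bar xP)$. Here $\bm\kappa=g\bm A^A(\bar xT^A-xT_3^A)$, and $T$ is the colour charge of the line with fraction $x$. After $\tau_a$ the spectator's momentum $\bm k$ adds $-\bar x\bm k$ to $\bm\kappa$. The vertex $V_e$ contains the same relative momentum, $\bm l-\bm\kappa(\tau_e)$. To first order in $\bm\kappa$, the Gaussian $\bm l$ integral replaces $\bm l$ by the time average of $\bm\kappa$, so that
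\begin{equation}\label{shift}
\begin{gathered}
\bm l-\bm\kappa(\tau_e)\ \to\ \int_{\tau_e}^{\tau}d\tau'\,\frac{\tau-\tau'}{\tau-\tau_e}\,\dot{\bm\kappa}(\tau'),\\
\dot{\bm\kappa}=-\bar x\,\bm\pi\,\delta(\tau'-\tau_a)+g\bm G^A(\bar xT^A-xT_3^A).
\end{gathered}
\end{equation}
Colour conservation at the absorption vertex has combined $\bm k$ and $\bm A$ into the covariant momentum $\bm\pi$ of the spectator. Both terms in $\dot{\bm\kappa}$ are thus gauge covariant.

For any vector $\bm v$, the Pauli algebra gives
\begin{equation}\label{pauli}
\hat\alpha^i\otimes\Big(\frac{2v^i}{x}+\frac{\bm\sigma\cdot\bm v\,\sigma^i}{\bar x}\Big)=\Big(\frac2x+\frac K{\bar x}\Big)\ah\cdot\bm v .
\end{equation}
The part containing $K$ multiplies finite integrals below, so four dimensions suffice for it. We write each denominator as $1/D=-x\bar xP\int_0^\infty ds\,e^{sx\bar xPD}$. The time spent in that state is $-ix\bar xPs$, and the $\bm l$ integral gives $(4\pi\sum s)^{\ep-1}$.

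The first term of $\dot{\bm\kappa}$ then has the $x$ integrand $\bar x(2\bar x/x+K)$. With $A_\ep=-2/\ep+1+K/2$ it gives
\begin{equation}\label{Xeta}
X_k^\eta=-\tfrac23\,a\,\ep N_\ep A_\ep\int_0^1\frac{dt\;\bar t}{(y_k+t\omega_k)^{1+\ep}}\;\ah\cdot\bm\pi\,\eta_k .
\end{equation}
By (\ref{dirac}), $\ah\cdot\bm\pi\,\eta_k=\omega_k\xi_k-m_k\eta_k$ exactly, so no Wandzura--Wilczek approximation is needed. The $m_k\eta_k$ part is the spectator mass term. For the $\omega_k\xi_k$ part we integrate by parts, $\ep\,\omega_k\int dt\,\bar t\,(y_k+t\omega_k)^{-1-\ep}=y_k^{-\ep}-I_k$, and add (\ref{Xxi}). The total coefficient of $\xi_k$ is
\begin{equation}\label{Xtot}
-\tfrac23\,aN_\ep\Big[\Big(\frac2\ep-3+\frac K2\Big)y_k^{-\ep}+\Big(2-\frac{3\ep}2\Big)I_k\Big].
\end{equation}

The second term of $\dot{\bm\kappa}$ describes a soft gluon with $k^-=\omega_g$, which adds a third denominator. Its colour factor is $\bar xY-xW$ if it acts before $\tau_a$, and $\bar xU-xW$ if it acts afterwards, where
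\[
Y=[T_k^A,T_k\cdot T_3],\qquad U=T_k^A\,T_k\cdot T_3,\qquad W=T_3^A\,T_k\cdot T_3 .
\]
The $x$ integrand is $2\bar x/x+K$ times this factor. The result is
\begin{align}\label{XG}
X_k^G=a\,\ep(1+\ep)N_\ep\int_0^1\!du\!\int_0^u\!dt\,\Big[&\bar t\,\frac{A_\ep Y-(1+K/2)W}{d_1^{2+\ep}}\nonumber\\
+\,&\bar u\,\frac{A_\ep U-(1+K/2)W}{d_2^{2+\ep}}\Big]\,ig\,\ah\cdot\bm G^A\eta_k ,
\end{align}
with $d_1=y_k+t\omega_g+u\omega_k$ and $d_2=y_k+t\omega_k+u\omega_g$.

The operators $Y,U,W$ stand to the right of $\epsilon^{abc}$. There $T_1+T_2+T_3=0$, and the permutation $P_{k3}$ in $T_k\cdot T_3=\frac12P_{k3}-\frac16$ gives a minus sign. Let $\Psi_k$ and $\Psi_k'$ be the four-particle DAs in which $T^A$ acts on spectator $k$ and on the other spectator, respectively. Then $Y,U,W$ become
\begin{equation}\label{colour}
Y_k=\Psi_k+\tfrac12\Psi_k',\qquad U_k=\tfrac13\Psi_k+\tfrac12\Psi_k',\qquad W_k=-\tfrac13\Psi_k+\tfrac16\Psi_k' .
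\end{equation}

\paragraph{The mass of quark 3 and the spectator form factors.}
Both follow from the finite integral
\[
\int\frac{d^2l}{(2\pi)^2}\frac1{D_1D_2}=\frac{x\bar xP}{4\pi}\,\frac{\ell_k}{\omega_k},\qquad \ell_k=\ln\Big(1+\frac{\omega_k}{y_k}\Big).
\]
Define $R=-\frac12\hat\alpha^i\otimes\hat\alpha^i=\frac12\bm\sigma\otimes\bm\sigma$. It exchanges opposite spins of the quarks $k$ and $3$ and annihilates equal ones. The mass term of $V_e$ gives
\begin{equation}\label{Xm}
X_k^m=-\tfrac23\,a\,m_1\frac{\ell_k}{\omega_k}\,R\,\eta_k .
\end{equation}
The operator $\xi^\dagger{\cal A}^ih$ creates the quark and the gluon directly. Its correlation function is
\begin{equation}\label{XB}
-\frac gP\,T_k\cdot T_3\int\frac{V_a^i}{D_2D_1}=-\tfrac13\,a\,\frac{\ell_k}{\omega_k}\,\hat\alpha^i\eta_k .
\end{equation}
The operator multiplying $-\frac23a\,\ell_k\eta_k/\omega_k$ is therefore $R$ for $b_{j\lambda}$, and the raising operator $\sigma_+$ of spectator $k$ for $\tilde b$.

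\paragraph{Spin sums and sum rules.}
Contracting $J$ with quark 3 gives coefficients $c_{s\,s_1s_2}$ for the spins of quarks $3,1,2$, namely $c_{\up\dn\up}=c_{\dn\up\up}=1$ and $c_{\up\up\dn}=-2$. Let $w=\sum c_{s\,s_1s_2}\langle s_1s_2|j\lambda\rangle$. Let $wK_k$ and $w\rho_k$ be the same sums with $K$ and $R$ inserted for the pair $(k,3)$. Their values are listed in Table~\ref{tab:w}.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|c|}\hline
 & $w$ & $e=-\sqrt2\,w/3$ & $K_1,\ K_2$ & $\rho_1,\ \rho_2$\\ \hline
$\zeta_{00},\ b_{00}$ & $-3/\sqrt2$ & $1$ & $4/3,\ 2/3$ & $1/3,\ -1/3$\\
$\zeta_{10},\ b_{10}$ & $-1/\sqrt2$ & $1/3$ & $4,\ -2$ & $-1,\ -1$\\
$\zeta_{11},\ b_{11}$ & $1$ & $-\sqrt2/3$ & $0,\ 0$ & $1,\ -2$\\
$\tilde b$ & $1$ & $-\sqrt2/3$ & -- & $-2,\ 1$\\ \hline
\end{tabular}
\caption{Spin weights. In the last row $\sigma_+$ replaces $R$.}\label{tab:w}
\end{table}

We insert the DAs of Appendix A, write $\Pi=w f_H\hat\Pi/(2\sqrt2)$ and subtract the poles minimally. With $L[\Delta]=\ln(\mu^2/P\Delta)$ and $L=L[\omega-p^-]$, the correlation function for $\zeta_{j\lambda}$ is
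\begin{equation}\label{PiA}
\hat\Pi_\zeta=\int d\omega_1d\omega_2\bigg[\frac{(1+\frac43a{\cal J})\psi_4+a\sum_k{\cal M}_k\psi_3^{(k)}}{\omega-p^-}
+a\sum_k\int\frac{d\omega_g\;{\cal G}_k}{\omega+\omega_g-p^-}\bigg].
\end{equation}
Equations (\ref{X0}) and (\ref{Xtot}) give the three-quark coefficient
\begin{equation}\label{calJ}
{\cal J}=L^2+\frac12-\frac{\pi^2}6-\frac12\sum_k\Big[2L\ell_k+\ell_k^2+\Big(1-\frac{2y_k}{\omega_k}\Big)\ell_k+\frac{K_k}2(L+\ell_k+2)\Big].
\end{equation}
Equations (\ref{Xeta}) and (\ref{Xm}) give the mass term
\begin{equation}\label{calM}
{\cal M}_k=\frac23\Big[m_k\int_0^1dt\,\bar t\;\frac{K_k/2-3-2L[y_k+t\omega_k]}{y_k+t\omega_k}-m_1\rho_k\frac{\ell_k}{\omega_k}\Big].
\end{equation}
Equation (\ref{XG}) gives the gluon term
\begin{align}\label{calG}
{\cal G}_k=\int_0^1\!du\!\int_0^u\!dt\,\Big\{&\frac{\bar t}{d_1^2}\Big[\Big(\frac{K_k}2-5-2L[d_1]\Big)Y_k-\Big(1+\frac{K_k}2\Big)W_k\Big]\nonumber\\
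+\,&\frac{\bar u}{d_2^2}\Big[\Big(\frac{K_k}2-5-2L[d_2]\Big)U_k-\Big(1+\frac{K_k}2\Big)W_k\Big]\Big\}.
\end{align}
For $b_{j\lambda}$ and $\tilde b$, Eq.~(\ref{XB}) gives
\begin{equation}\label{PiB}
\hat\Pi_b=-\frac23\,a\sum_k\rho_k\int d\omega_1d\omega_2\,\frac{\ell_k}{\omega_k}\,\psi_3^{(k)} .
\end{equation}
For $p^-<0$ all kernels are regular at $\omega_k=0$ and $\omega_g=0$.

We equate these expressions to (\ref{phys}), subtract the continuum above $s_0$ by quark--hadron duality and apply the Borel transformation. Absorbing an overall sign in the phase of $|B\rangle$, we obtain
\begin{equation}\label{SR}
\boxed{\;\{\zeta,b\}=\frac{e\,f_H}{\bar f_BP}\int_0^{s_0/P}\frac{d\omega'}{\pi}\,\exp\Big(\frac{m_B^2-P\omega'}{M^2}\Big)\,{\rm Im}\,\hat\Pi_{\{\zeta,b\}}(\omega'+i0)\;}
\end{equation}
Together with $F=Z_{00}$ and (\ref{sextet}), this determines the ten form factors of each channel.

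In the SU(3) limit $\psi_3^{(1)}(\omega_1,\omega_2)=\psi_3^{(2)}(\omega_2,\omega_1)$, so $\hat\Pi_b$ is proportional to $\rho_1+\rho_2$. This sum vanishes for the antitriplet. The same cancellation was found in \cite{ZH}; it does not occur with the Ioffe current \cite{CWang}. For the sextet none of the three sums vanishes, and the spectator form factors are suppressed by $\alpha_s$ only.

\paragraph{Checks.}
\begin{enumerate}
\item At $L=0$, Eq.~(\ref{X0}) is $\frac43a\,(4/\ep^2+3/\ep+7-\pi^2/3)$, the known quark self-energy in this gauge \cite{DFH}.
\item For $j=0$ and a symmetric $\psi_4$ we may set $K_k=1$. Then (\ref{calJ}) is equivalent to the jet function of \cite{WS}, which is also Eq.~(49) of \cite{ZH}.
\item Going from $\lambda=0$ to $\lambda=1$ raises $d{\cal J}/d\ln\mu$ by 1. The spin-dependent anomalous dimension of the spectator pair, $-\frac23a\,\sigma_z\otimes\sigma_z$, changes by $-\frac43a$. The two changes cancel in (\ref{PiA}), as they must, because $J$ and $\xi^\dagger h$ are the same operators in both cases.
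\item For a meson, $Y\to N_c/2$ and $U\to1/(2N_c)$. Put $\Omega=\omega_k+\omega_g$. The poles of the two terms in (\ref{XG}), multiplied by the tree-level propagator, have the spectral densities
\begin{gather*}
\frac1{\omega_k}\Big[\frac{\theta(\Omega-\omega')}{\Omega^2}-\frac{\theta(\omega_k<\omega'<\Omega)}{\omega_g^2}\Big]_+ ,\\
\frac1{\omega_k}\Big[\frac{(\omega_g-\omega')\,\theta(\omega_g-\omega')}{\omega_g^2(\Omega-\omega')}-\frac{\theta(\Omega-\omega')}{\Omega^2}\Big]_+ .
\end{gather*}
These are the two colour structures of the quark--gluon mixing kernel of \cite{DGO}.
\end{enumerate}

\section{Numerical Results}

The sum rule (\ref{SR}) holds for arbitrary DAs. To show the size of the corrections we use the exponential model of Appendix A, with the same $\omega_0$ for $\Xi_b$ and $\Xi_b'$. We know of no determination of the four-particle DAs and set them to zero in this section. The numbers below are model estimates at $q^2=0$, not an error analysis.

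We take $P=5.8$~GeV, $\omega_0=0.35$~GeV, $m_s/\omega_0=0.3$ and $\alpha_s=0.36$. The auxiliary parameters are $\mu^2=M^2=P\omega_0\simeq2.0$~GeV$^2$ and $s_0=\frac32P\omega_0\simeq3.0$~GeV$^2$. With this choice the integrals reduce to the series in Appendix B, which give
\begin{align}\label{num}
\frac{\zeta^{\rm NLO}}{\zeta^{\rm LO}}-1={}&-\frac43a\Big(1.75+2.01\,\frac{K_1+K_2}2\Big)\nonumber\\
&-\frac23a\sum_k\Big[\frac{m_k}{\omega_0}(1.61-0.265K_k)+0.94\,\frac{m_1}{\omega_0}\rho_k\Big].
\end{align}
In this model $\hat\Pi_b$ is proportional to the tree-level function, so that $b/\zeta^{\rm LO}=-\frac23a(\rho_1+\rho_2)$ for any $\omega_0$, $M^2$ and $s_0$. The results are shown in Table~\ref{tab:d}.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$(j,\lambda)$ & ${\cal J}$ & ${\cal M}$, $B=\Xi$ & ${\cal M}$, $B=\Sigma$ & $b_{j\lambda}$\\ \hline
$(0,0)$ & $-14.4$ & $-0.7$ & $-0.8$ & $0$\\
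$(1,0)$ & $-14.4$ & $+0.8$ & $-1.2$ & $+3.8$\\
$(1,1)$ & $-6.7$ & $-0.4$ & $-0.9$ & $+1.9$\\ \hline
\end{tabular}
\caption{One-loop terms in per cent of $\zeta^{\rm LO}_{j\lambda}$. In this model $\tilde b=b_{11}$.}\label{tab:d}
\end{table}

For the normalization we take $f_{\Xi_b}=0.030$~GeV$^3$, the $\Lambda_b$ value of \cite{BBG}, together with $\bar f_\Xi=6.2\times10^{-3}$~GeV$^2$ and $\bar f_\Sigma=5.2\times10^{-3}$~GeV$^2$ \cite{RQCD}. We neglect their running to the scale $\mu$. Then $\zeta_{00}$ falls from about $0.40$ to $0.34$ for both $\Xi$ and $\Sigma^-$. This lies at the upper end of the range $0.248^{+0.097}_{-0.085}$ found for $\Xi$ in \cite{CWang}, and it depends strongly on $\omega_0$.

In the ratio of a $\Xi_b'$ form factor to the same form factor of $\Xi_b$, both $\bar f_B$ and ${\cal C}_F$ cancel to this order. The ratios are given in Table~\ref{tab:r} in units of ${\cal N}=f_{\Xi_b'}/f_{\Xi_b}$. They can be combined with the lattice form factors of \cite{FMb}.

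\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
 & $f_+,f_0$ & $g_+,g_0$ & $f_\perp$ & $g_\perp$ & $h_+$ & $\tilde h_+$ & $h_\perp,\tilde h_\perp$\\ \hline
LO & $0.58$ & $-0.19$ & $-0.19$ & $-0.19$ & $0.58$ & $-0.19$ & $-0.19$\\
NLO, $\Xi$ & $0.63$ & $-0.23$ & $-0.19$ & $-0.20$ & $0.60$ & $-0.23$ & $-0.20$\\
NLO, $\Sigma$ & $0.63$ & $-0.23$ & $-0.18$ & $-0.20$ & $0.59$ & $-0.23$ & $-0.20$\\ \hline
\end{tabular}
\caption{$F(\Xi_b'\to B)/[{\cal N}F(\Xi_b\to B)]$ at $q^2=0$.}\label{tab:r}
\end{table}

For $\Xi_b'\to\Xi$ we find $g_+(0)/f_+(0)\simeq-0.36$, independently of ${\cal N}$. This is close to the quark model value $-1/3$. The central values of \cite{ASS} give the opposite sign, $g_1(0)/f_1(0)=+0.63$. Near $q^2=0$, the local contributions to the transverse and longitudinal rates of $\Xi_b'\to B\ell^+\ell^-$ are about $0.04\,{\cal N}^2$ and $0.2\,{\cal N}^2$ times those of $\Xi_b\to B\ell^+\ell^-$.

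\section{Conclusion}

We have obtained the complete leading-power ${\cal O}(\alpha_s)$ sum rules for $\Xi_b,\Xi_b'\to\Xi,\Sigma$ with heavy baryon DAs. The sextet form factors are thereby advanced from leading to next-to-leading order, including their spectator corrections. The antitriplet sum rules gain the soft gluon and strange quark mass terms, which are of the same order as the one-loop terms known before. The kernels also apply to $\Lambda_b$, $\Sigma_b$ and $\Omega_b$ decays, with other spin weights.

The result is restricted to large recoil, so it does not improve the charm channels of \cite{ASS} or give integrated widths. It relies on quark--hadron duality and omits $1/m_b$ corrections. It also omits the ${\cal O}(\alpha_s^2)$ hard scattering, which formally dominates as $m_b\to\infty$ but is numerically small for $\Lambda_b$ \cite{WWang}. The coefficient of the gluon term is now known, but its size cannot be assessed until the four-particle DAs are determined.

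\section*{Appendix A}

Here we define the heavy baryon DAs. The light fields lie on the ray $\tau\bar n$ with $\bar n=(1,0,0,1)$, and Wilson lines are understood. Removing the heavy quark spinor,
\begin{multline*}
\langle0|\epsilon^{abc}\Phi^a_{1s_1}(\tau_1\bar n)\,\Phi^b_{2s_2}(\tau_2\bar n)\,h^c(0)|j,\lambda\rangle\\
=\frac{f_H}{2\sqrt2}\,\langle s_1s_2|j\lambda\rangle\int_0^\infty d\omega_1d\omega_2\,e^{-i\omega_1\tau_1-i\omega_2\tau_2}\,\psi(\omega_1,\omega_2).
\end{multline*}
The function $\psi$ is $\psi_4$, $\psi_3^{(1)}$ or $\psi_3^{(2)}$ for $(\Phi_1,\Phi_2)=(\xi,\xi)$, $(\eta,\xi)$ or $(\xi,\eta)$. This form is general. Conservation of $J_z$ fixes $s_1+s_2$, and the reflection in the $xz$ plane, which acts as $-i\sigma_y$ on both $\xi$ and $\eta$, relates the remaining components. There is thus one function of each type for each $(j,|\lambda|)$. The constant $f_H$ is fixed by normalizing $\psi_4$ to one for $\lambda=0$. These functions are linear combinations of the DAs in \cite{BBG,Ali,BFWY}.

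The four-particle DAs $\Psi_k$ and $\Psi_k'$ are defined like $\psi_3^{(k)}$, with $\eta_k$ replaced by $ig\,\ah\cdot\bm G^A(\tau_3\bar n)\,\eta_k$ and an extra integral $\int_0^\infty d\omega_g\,e^{-i\omega_g\tau_3}$. The generator $T^A$ acts on spectator $k$ in $\Psi_k$ and on the other spectator in $\Psi_k'$.

In section 3 we use the exponential model of \cite{BFWY} for all $(j,\lambda)$, with the equal normalizations of the nonrelativistic limit:
\[
\psi_4=\frac{e^{-\omega/\omega_0}}{\omega_0^2},\qquad \psi_3^{(k)}=\frac{\omega_k\,e^{-\omega/\omega_0}}{\omega_0^3}.
\]

\section*{Appendix B}

Here we derive (\ref{num}). Set $\omega_0=1$ and $\mu^2=P$. For a fixed spectator $k$, each term is a function of $y_k$. We expand the discontinuities of $y_k^{-\ep}$ and $(y_k+\omega_k)^{-\ep}$ in $\ep$ and integrate over $\omega_k$. The spectral density at $y_k=-z$ is then $e^{-z}{\cal R}(z)$.

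The tree term and the term $\ell_k\psi_3^{(k)}/\omega_k$ of (\ref{PiB}) both have ${\cal R}=1$. For ${\cal J}$ (which is the mean of two such terms) and for the two terms in the bracket of (\ref{calM}), without their factors $m_k$ and $-m_1\rho_k$, one finds
\begin{align*}
{\cal R}_{\cal J}={}&-\ln^2z-2(\gamma_E-S_1)\ln z-4S_2+3(\gamma_E+\ln z)+2e^zE_1\\
&+\frac{\pi^2}6+\frac12+\frac{K_k}2\,(2\ln z+\gamma_E+S_1-2),\\
{\cal R}_{\rm spec}={}&\Big(\frac{K_k}2-5+2\ln z\Big)(e^zE_1-1)-2(\gamma_E+\ln z+S_1)-2e^zQ ,\\
{\cal R}_{\rm act}={}&-\gamma_E-\ln z .
\end{align*}
Here $E_1(z)$ is the exponential integral, $S_n=\sum_{i\ge1}z^i/(i!\,i^n)$ and $Q=\int_0^1dv\,e^{-zv}\ln(1-v)/v$.

The integrals over the other spectator and over $\omega'$ average ${\cal R}$ on $0<z<3/2$ with the weight $e^{-2z}-e^{-3}$. The tree-level integral is $(1-4e^{-3})/4=0.200$. The moments of the weight are
\[
\langle z^\nu\rangle=\frac{(3/2)^\nu}{e^3-4}\sum_{n\ge2}\frac{3^n}{(1+\nu)(2+\nu)\cdots(n+\nu)} .
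\]
These moments and their derivatives in $\nu$ give
\begin{align*}
\langle\ln z\rangle&=-1.517, & \langle\ln^2z\rangle&=3.786, & \langle S_1\ln z\rangle&=-0.266,\\
\langle S_1\rangle&=0.427, & \langle S_2\rangle&=0.391, & \langle e^zQ\rangle&=-1.931,\\
\langle e^zE_1\rangle&=1.530, & \langle e^zE_1\ln z\rangle&=-3.440 .
\end{align*}
Hence $\langle{\cal R}_{\cal J}\rangle=-1.75-2.01K_k$, $\langle{\cal R}_{\rm spec}\rangle=-1.61+0.265K_k$ and $\langle{\cal R}_{\rm act}\rangle=0.94$, which is (\ref{num}).

\end{document}
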